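\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}

\begin{document}

\title{On uniruledness by lines and tangential projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By projecting from a general tangent space we give a short proof of a theorem of
Knutsen, Novelli and Sarti: a threefold $X$ carrying a globally generated big line
bundle $H$ with $d:=H^3$, $n:=h^0(X,H)-1$ and $d<2n-10$ is uniruled of $H$-degree
one, unless $|H|$ maps it birationally onto the cubic Veronese embedding of $\PP^3$.
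The proof needs no minimal model program and no classification of threefolds.
\end{abstract}

\maketitle

\section{Introduction}

A nondegenerate variety of dimension $k$ in $\PP^n$ has degree at least $n-k+1$, and
varieties whose degree stays close to this minimum tend to contain a line through
every point. Numerical criteria for this were given by Horowitz \cite{Ho} and, for
surfaces, by Reid \cite{Re}. The optimal criterion for threefolds is due to Knutsen,
Novelli and Sarti, and the aim of this note is to prove it in a simpler way.

\begin{thm}[{\cite[Thm.~1.1]{KNS}}] \label{main}
Let $H$ be a globally generated big line bundle on a reduced and irreducible
projective threefold $X$, and put $d:=H^3$ and $n:=h^0(X,H)-1$. Assume $d<2n-10$.
Then either $X$ is uniruled of $H$-degree one, or $(d,n)=(27,19)$ and
$(\PP^3,\cO_{\PP^3}(3))$ is a $\sharp$-minimal model of $(X,H)$.
\end{thm}

(The terminology is recalled in Section \ref{basic}.) This follows at once from the
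next statement, which describes the exception in projective terms. We denote by
$V\subset\PP^{19}$ the image of $\PP^3$ under $|\cO_{\PP^3}(3)|$.

\begin{thm} \label{smooth}
In the situation of Theorem \ref{main}, suppose that $X$ is smooth and not uniruled
of $H$-degree one. Then $|H|$ maps $X$ birationally onto $V$, up to a projective
transformation.
\end{thm}

The same method gives the higher dimensional result of \cite{KNS} in a few lines,
without the extendability theorem of Zak and L'vovski used there.

\begin{cor}[{\cite[Cor.~1.2]{KNS}}] \label{higher}
Let $H$ be a globally generated big line bundle on a reduced and irreducible
projective variety $X$ of dimension $k\geq4$, and put $d:=H^k$ and $n:=h^0(X,H)-1$.
The inequality $d<2(n-k)-4$ implies that $X$ is uniruled of $H$-degree one.
\end{cor}

The only earlier proof of Theorem \ref{main} known to us is the original one. It runs
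Mella's $\sharp$-minimal model program \cite{Me}, uses the classification of its
outputs, including the list of $\QQ$-Fano threefolds of Campana and Flenner
\cite{CaFl}, and excludes the singular Veronese fibrations by counting degenerate
fibers. (For a more recent classification of threefolds with ruled hyperplane sections
see \cite{CiFo}.) None of these results is used here.

Our proof is an induction on $d$. Suppose that $h^1(\cO_X)=0$ and that there is no
line through the general point. The projection from a general tangent space is then
resolved by a single blow-up. It replaces $(d,n)$ by $(d-8,n-4)$, and so {\it it
preserves the inequality $d<2n-10$}. By induction the image is covered by lines. These
come from cubic curves through the point of tangency, which forces $n\leq19$, and a
count of plane cubics leaves only $V$.

If $h^1(\cO_X)>0$, a counterexample would be fibered in Veronese surfaces by its
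Albanese map. This is ruled out by the following inequality, which comes from one
Jacobian determinant and requires no knowledge of the special fibers. It takes the
place of \cite[\S4]{KNS}.

\begin{prop} \label{fibration}
Let $H$ be a globally generated big line bundle on a smooth projective threefold $X$,
and let $g$ be the genus of the intersection of two general members of $|H|$. Let
$p:X\to B$ be a morphism onto a smooth curve of genus $b$ whose general fiber $G$ has
a birational morphism $\sigma:G\to\PP^2$ with $H_{|G}\simeq\sigma^*\cO_{\PP^2}(2)$. Then
\[ H^3\leq 2g+6-8b. \]
\end{prop}

Several of the ingredients are classical. Iterated tangential projections were used by
Castelnuovo and Enriques to bound linear systems on surfaces; see the introduction of
Ciliberto--Russo \cite{CR}, which also discusses Castelnuovo's suggestion of using
osculating projections in higher dimension. Clifford's theorem is applied as in
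\cite[Lemma~3.2]{KNS}, and the lifting of quadrics from a curve section is Fujita's
ladder argument \cite{Fu}. Bounding $n$ by means of curves through a fixed point, with
the Veronese varieties as extremal case, goes back to Bompiani; see \cite{PR,Tr} for
modern accounts. The bundle $p_*\cO_X(K_X+2H)$ is the usual tool for Veronese fibrations
in adjunction theory \cite{BS,Fu}. We prove what we need of all this. The contribution
of this note is the induction, together with the direct treatment of the irregular case.

Section \ref{basic} fixes the notation and lists the standard theorems we quote. In
Section \ref{tangential} we study the tangential projection and deduce the two theorems
and the corollary, assuming Proposition \ref{irregular} on irregular threefolds. That
proposition and Proposition \ref{fibration} are proved in Section \ref{veronese}.
Section \ref{final} comments on the sharpness of the bounds.

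\section{Definitions and notation} \label{basic}

All varieties are complex, projective, reduced and irreducible. Line bundles are
written additively, and $q(X):=h^1(\cO_X)$.

\subsection{Lines and $\sharp$-minimal models} \label{defs}
A variety $X$ with a big and nef line bundle $H$ is {\it uniruled of $H$-degree one} if
each point of some dense open subset lies on a rational curve $\Gamma$ with
$H\cdot\Gamma\leq1$. The union of the lines on a variety $Y\subset\PP^n$ is closed. So
if $Y$ is not covered by lines, its general point lies on no line of $Y$.

The next notion is needed only to read Theorem \ref{main}. Let $X$ be a uniruled
threefold, $\pi:\tilde X\to X$ a resolution, and $\rho$ the supremum of the $m\in\QQ$
for which $\pi^*H+mK_{\tilde X}$ is $\QQ$-effective. Following
\cite[Thm.~2.1 and Def.~2.3]{KNS}, a {\it $\sharp$-minimal model} of $(X,H)$ is a Mori
fiber space $X^\sharp$ birational to $\tilde X$, together with the transform
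$\mathfrak D^\sharp$ of $|\pi^*H|$, such that $\rho K_{X^\sharp}+\mathfrak D^\sharp$ is
numerically trivial on the fibers.

\subsection{Standard results}
Besides the theorems of Bertini, Clifford and Riemann--Roch, we use the following.
\begin{itemize}
\item[(A)] A nondegenerate $k$-dimensional variety in $\PP^n$ has degree at least
$n-k+1$. A surface attaining this bound is covered by lines or is the Veronese surface
in $\PP^5$ (del Pezzo, see \cite{EH}).
\item[(B)] A line bundle of degree at least $2g+2$ on a smooth curve of genus $g$ is
very ample, and its complete linear system embeds the curve as an intersection of
quadrics (Saint-Donat and Fujita, see \cite[Thm.~4.a.1]{Gr}).
\item[(C)] If $A$ is big and nef on a smooth variety $X$, then $H^i(K_X+A)=0$ for $i>0$;
dually, $H^i(-A)=0$ for $i<\dim X$ (Kawamata--Viehweg, see \cite[Thm.~4.3.1]{La}).
\item[(D)] A smooth surface of negative Kodaira dimension is birationally ruled
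(Enriques, see \cite[Ch.~VI]{Be}).
\item[(E)] If one fiber of a smooth projective family is isomorphic to $\PP^3$, then so
are all nearby fibers, because $H^1(T_{\PP^3})=0$ (\cite{FN}).
\end{itemize}

\subsection{Small pairs}

\begin{defn}
A {\it small pair} $(X,H)$ consists of a smooth variety $X$ of dimension $k\geq3$ and a
globally generated big line bundle $H$ such that $d:=H^k$ and $n:=h^0(H)-1$ satisfy
$d<2(n-k)-4$. For $k=3$ this means $d\leq 2n-11$.
\end{defn}

Given a small pair, we let $\varphi:X\to\PP^n$ be the morphism defined by $|H|$ and put
$Y:=\varphi(X)$. Cutting successively with general members of $|H|$ gives smooth varieties
\[ X=X_k\supset X_{k-1}\supset\dots\supset X_2=:S\supset X_1=:C, \qquad \dim X_i=i. \]
By (C) we have $q(X_i)=q(X)$ for $i\geq2$. Let $g$ be the genus of $C$.

\begin{lemma} \label{small}
Let $(X,H)$ be a small pair.
\begin{itemize}
\item[(a)] The morphism $\varphi:X\to Y$ is birational, and $X$ is uniruled of
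$H$-degree one if and only if $Y$ is covered by lines.
\item[(b)] We have $d\geq 2g+7$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A) we have $d\geq(n-k+1)\deg\varphi$, so $\deg\varphi=1$. A curve $\Gamma$ meeting
the open set on which $\varphi$ is an isomorphism satisfies
$H\cdot\Gamma=\deg\varphi(\Gamma)$, and (a) follows.

Each restriction from $X_{i+1}$ to $X_i$ lowers $h^0(H)$ by at most one, so
$h^0(H_{|C})\geq n-k+2$. As $d<2(n-k+1)$, Clifford's theorem shows that $H_{|C}$ is
nonspecial. Hence $g\leq d-(n-k+1)$, and $2g\leq 2d-2(n-k)-2\leq d-7$.
\end{proof}

\section{Tangential projections} \label{tangential}

In Lemmas \ref{free} and \ref{step} and in Proposition \ref{cubics} we assume:
\begin{equation} \label{star} \tag{$*$}
(X,H)\text{ is a small pair, } q(X)=0, \text{ and $Y$ is not covered by lines.}
\end{equation}
Let $X'$ be the blow-up of $X$ at a general point $x$, with exceptional divisor
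$E\simeq\PP^{k-1}$. We omit pullbacks from the notation and put
\[ H':=H-2E, \qquad\text{so that}\qquad H'_{|E}\simeq\cO_E(2),\quad (H')^k=d-2^k. \]
The sections of $H-mE$ are the sections of $H$ vanishing to order at least $m$ at $x$,
and restricting such a section to $E$ gives its Taylor term of degree $m$. In
particular, $|H'|$ is cut out by the hyperplanes containing the embedded tangent space
$T$ of $Y$ at $y:=\varphi(x)$, and $h^0(H')=n-k$.

\begin{lemma} \label{free}
The line bundle $H'$ is globally generated.
\end{lemma}

\begin{proof}
Let $Q\subset\PP^n$ be the common zero set of the quadrics containing $Y$. We first
show that $Y$ is an irreducible component of $Q$.

Since $q(X_i)=0$ for $i\geq2$, all the maps $H^0(X,H)\to H^0(X_i,H)$, $i\geq1$, are
surjective. Thus $\varphi$ maps $C$ by a complete linear system into the linear space
$\Lambda\subset\PP^n$ of codimension $k-1$ which defines $C$. By Lemma \ref{small}(b)
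and (B), the curve $\varphi(C)$ is an intersection of quadrics in $\Lambda$. Suppose
that a quadratic form $f$ on $\PP^n$ vanishes on $X_i$, and let $s$ be the linear form
defining $X_i$ in $X_{i+1}$. On $X_{i+1}$ we have $f=st$ for a section $t$ of $H$, which
lifts to a linear form. Then $f-st$ vanishes on $X_{i+1}$ and agrees with $f$ on
$\Lambda$. By iteration, every quadric of $\Lambda$ containing $\varphi(C)$ extends to a
quadric containing $Y$. So $Q\cap\Lambda=\varphi(C)$ and $\dim Q\leq k$, as required.

The general point $y$ lies on no other component of $Q$ and on no line of $Y$. Hence
$Q$ contains no line through $y$. Given a line $\ell$ with $y\in\ell\subset T$, we can
therefore choose a quadric containing $Y$ but not $\ell$. In affine coordinates centered
at $y$ its equation is $f_1+f_2$, with $f_j$ homogeneous of degree $j$. The form $f_1$
vanishes on $T$, so $f_2$ does not vanish identically on $\ell$. This has two
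consequences. First, the quadric meets $\ell$ twice at $y$, and hence nowhere else, so
$\ell\cap Y=\{y\}$. As $\ell$ is arbitrary, $T\cap Y=\{y\}$, and $|H'|$ has no base
point outside $E$. Second, $f_1=-f_2$ on $Y$. So $f_1$ defines a section of $H'$ whose
restriction to $E$ is $-f_{2|T}$, and this is nonzero at the point of $E$ given by
$\ell$. Thus there is no base point on $E$ either.
\end{proof}

\begin{lemma} \label{step}
If $k=3$, then $|H-3E|\neq\emptyset$ and $(X',H')$ is a small pair of degree $d-8$.
\end{lemma}

\begin{proof}
As $H'$ is nef, $8\leq d\leq 2n-11$, and so $h^0(H)\geq11$. A triple point imposes at
most $10$ conditions, whence $|H-3E|\neq\emptyset$. It follows that
\[ (H')^3=(H')^2\cdot E+(H')^2\cdot(H-3E)\geq4, \]
so $H'$ is big. Finally, $h^0(H')-1=n-4$ and $d-8\leq2(n-4)-11$.
\end{proof}

\begin{prop} \label{cubics}
If $k=3$ and $X'$ is uniruled of $H'$-degree one, then $Y$ is projectively equivalent
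to $V$.
\end{prop}

\begin{proof}
{\it Step 1: bounding the order of vanishing at $x$.}
Through a general point of $X'$ there is an irreducible curve $\Gamma$ with
$H'\cdot\Gamma\leq1$. We have $E\cdot\Gamma\geq1$, for otherwise $\Gamma$ would map to
a line through a general point of $Y$. Since $\Gamma$ is not contained in a fixed member
of $|H-3E|$, we also have $0\leq(H-3E)\cdot\Gamma=H'\cdot\Gamma-E\cdot\Gamma$. Therefore
\[ E\cdot\Gamma=1, \qquad H\cdot\Gamma=3. \]
A member of $|mH-(3m+1)E|$ would have degree $-1$ on all these curves and so would
contain them, which is impossible. Thus, for all $m\geq1$,
\begin{equation} \label{jets}
H^0(mH-(3m+1)E)=0, \qquad\text{and hence}\qquad h^0(mH)\leq\binom{3m+3}{3}.
\end{equation}
In particular $n\leq19$, and $H^0(H-3E)$ restricts isomorphically onto a space $W$ of
cubic forms on $E\simeq\PP^2$. Its dimension $w$ is at least $n-9$, so
\begin{equation} \label{upper}
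d\leq 2n-11\leq 2w+7.
\end{equation}

{\it Step 2: $(d,n)=(27,19)$.}
Take a smooth birational model over $X'$ on which the moving part $|M|$ of $|H-3E|$ is
base point free, and let $\hat E$ be the strict transform of $E$. Let $\mu\leq3$ be the
degree of the moving part of the system of plane curves $|W|$, and put
$\nu:=M^2\cdot\hat E\geq0$. On $\hat E$ the system $|M|$ resolves the rational map
$\gamma:E\dashrightarrow\PP^{w-1}$ given by $W$. So $H'\cdot M\cdot\hat E=2\mu$, and
$\nu=\deg\gamma\cdot\deg\gamma(E)$ if $\gamma(E)$ is a surface. Since $H'$ and $M$ are
nef and $H'-\hat E-M$ is effective,
\begin{align*}
(H')^3 &\geq (H')^2\cdot\hat E+(H')^2\cdot M\\
       &\geq (H')^2\cdot\hat E+H'\cdot M\cdot\hat E+H'\cdot M^2\\
       &\geq (H')^2\cdot\hat E+H'\cdot M\cdot\hat E+M^2\cdot\hat E=4+2\mu+\nu.
\end{align*}
Together with (\ref{upper}) this gives
\begin{equation} \label{count}
12+2\mu+\nu\leq d\leq 2w+7.
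\end{equation}

If $\dim\gamma(E)\leq1$, a general line of $E$ dominates $\gamma(E)$, so $w\leq\mu+1$,
against (\ref{count}). Hence $\gamma(E)$ is a surface and $\nu\geq w-2$ by (A). Now
(\ref{count}) yields
\[ 2\mu+3\leq w\leq\binom{\mu+2}{2}, \]
so that $\mu=3$ and $w\in\{9,10\}$. If $w=9$, then $\gamma$ is the projection from a
point of a smooth surface of degree $9$ in $\PP^9$. This gives $\nu\geq8$, again
contradicting (\ref{count}). So $w=10$ and $\nu=9$. By (\ref{count}) we get $d=27$, and
$d\leq2n-11$ with $n\leq19$ gives $n=19$.

{\it Step 3: identifying $Y$.}
By (\ref{jets}), the $20$-dimensional space $H^0(H)$ maps isomorphically onto the space
of $3$-jets at $x$. In local analytic coordinates $u=(u_1,u_2,u_3)$ and a local
trivialization of $H$, it therefore has a basis
\[ s_I=u^I+O(|u|^4), \qquad I\in{\mathbb N}^3,\ |I|\leq3. \]
Let $z_I$ be the corresponding coordinates on $\PP^{19}$. For $t\in\CC^*$ let $Y_t$ be
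the image of $Y$ under $z_I\mapsto t^{-|I|}z_I$, and let the scheme $Y_0$ be the flat
limit for $t\to0$. Since $t^{-|I|}s_I(tu)\to u^I$ for every $u\in\CC^3$, we have
$V\subset Y_0$. For $m\gg0$, flatness and (\ref{jets}) give
\[ h^0(\cO_{Y_0}(m))=h^0(\cO_Y(m))\leq h^0(mH)\leq\binom{3m+3}{3}=h^0(\cO_V(m)). \]
Hence $Y_0=V$ as schemes. The family is then smooth near $t=0$, and (E) shows that
$Y\simeq Y_t\simeq\PP^3$. A nondegenerate embedding of $\PP^3$ in $\PP^{19}$ of degree
$27$ is given by the complete system of cubics.
\end{proof}

The assumption $q(X)=0$ is justified by the next result, which we prove in
Section~\ref{veronese}.

\begin{prop} \label{irregular}
If $(X,H)$ is a small pair of dimension three with $q(X)>0$, then $Y$ is covered by lines.
\end{prop}

\begin{proof}[Proof of Theorem \ref{smooth}]
We use induction on $d$. By Lemma \ref{small}(a) and Proposition \ref{irregular}, the
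morphism $\varphi$ is birational onto $Y$ and (\ref{star}) holds. By Lemma \ref{step}
the induction hypothesis applies to $(X',H')$. A line in $E$ has $H'$-degree $2$, which
is not divisible by $3$, so $H'$ is not a pullback of $\cO_{\PP^3}(3)$. Hence $X'$ is
uniruled of $H'$-degree one, and Proposition \ref{cubics} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi:\tilde X\to X$ be any resolution. The pair $(\tilde X,\pi^*H)$ is small, since
it has degree $d$ and $h^0(\pi^*H)\geq n+1$. If it is uniruled of degree one, then so is
$(X,H)$. Otherwise Theorem \ref{smooth} gives a birational morphism
$\psi:\tilde X\to\PP^3$ with $\pi^*H\simeq\psi^*\cO_{\PP^3}(3)$. Then $d=27$ and
$n\leq19$, and $d<2n-10$ forces $n=19$. The divisor
$K_{\tilde X}-\psi^*K_{\PP^3}$ is effective and exceptional, so $\rho=3/4$. As $\PP^3$
is a Mori fiber space over a point, $\psi_*|\pi^*H|=|\cO_{\PP^3}(3)|$ and
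$\frac34K_{\PP^3}+\cO_{\PP^3}(3)\equiv0$, the pair $(\PP^3,\cO_{\PP^3}(3))$ is a
$\sharp$-minimal model of $(X,H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
After resolving $X$ we have a small pair. Suppose that $Y$ is not covered by lines. The
pair $(X_3,H_{|X_3})$ is small, because $h^0(H_{|X_3})\geq n-k+4$. It is not uniruled of
degree one, because $X_3$ passes through a general point of $X$. By Theorem
\ref{smooth} we have $d=27$ and $q(X)=q(X_3)=0$. So $H'$ is globally generated by Lemma
\ref{free}, and $(H')^k=27-2^k\geq0$. This forces $k=4$, and hence $n\geq20$. But then
$|H'|$ maps $X'$ onto a nondegenerate fourfold of degree at most $11$ in $\PP^{n-5}$,
whereas (A) requires degree at least $n-8\geq12$.
\end{proof}

\section{Veronese fibrations} \label{veronese}

\begin{proof}[Proof of Proposition \ref{fibration}]
Let $S\in|H|$ be general, let $C$ be its intersection with a second general member, and
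put $d:=H^3$ and $L:=K_X+2H$. Then $L\cdot H^2=2g-2$ and $G\cdot H^2=4$. The general
fiber of $S\to B$ is a smooth rational curve, so $q(S)=b$.

We have $L_{|G}=K_G+2H_{|G}=\sigma^*\cO_{\PP^2}(1)+R$, with $R$ effective and
$\sigma$-exceptional. Thus $h^0(L_{|G})=3$, and $|L_{|G}|$ defines the map $\sigma$.
Consequently $\cE:=p_*L$ is a vector bundle of rank three with general fiber
$H^0(L_{|G})$. By (C) we have $H^1(B,\cE)\subset H^1(X,L)=0$ and $H^1(K_X+H)=0$.
Restricting first to $S$ and then to $C$, we find
\[ \chi(\cE)=h^0(L)\geq h^0(K_S+C)\geq h^0(K_C)-h^1(K_S)=g-b. \]
By Riemann--Roch on $B$,
\begin{equation} \label{degE}
\deg\cE=\chi(\cE)+3(b-1)\geq g+2b-3.
\end{equation}

Let $t$ be a local coordinate on $B$ and $e_0,e_1,e_2$ a local frame of $\cE$, viewed as
sections of $L$. Consider
\[ (e_0\,de_1\wedge de_2+e_1\,de_2\wedge de_0+e_2\,de_0\wedge de_1)\wedge p^*dt
   = e_0^3\,d\Big(\frac{e_1}{e_0}\Big)\wedge d\Big(\frac{e_2}{e_0}\Big)\wedge p^*dt. \]
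The left side, computed in any local trivialization of $L$, is holomorphic, and the
right side shows that these expressions glue to a section of $K_X+3L$. This section is
alternating in the $e_i$. It is $\cO_B$-linear in each of them, because the factor
$p^*dt$ kills the differentials of functions on $B$. It is nonzero, because
$(e_1/e_0,e_2/e_0)$ is birational on $G$. We thus obtain a nonzero homomorphism
\[ p^*(\det\cE+K_B)\longrightarrow K_X+3L=4L-2H. \]
Intersecting its divisor of zeros with $H^2$ and using (\ref{degE}), we get
\[ 0\leq 4(2g-2)-2d-4(\deg\cE+2b-2)\leq 2(2g+6-8b-d). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{irregular}]
The curve $C$ is nef on $S$, and $K_S\cdot C=2g-2-d<0$ by Lemma \ref{small}(b). So $S$
is birationally ruled by (D). The Albanese map $a$ of $X$ is nonconstant and contracts
all rational curves, whence $\dim a(S)\leq1$. On the other hand
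$\dim a(S)=\min\{2,\dim a(X)\}$: this is clear if $a$ is generically finite, and
otherwise $S$ meets the general fiber of $a$ because $H$ is big. Therefore $a(X)$ is a
curve, and the Stein factorization of $a$ gives a morphism $p:X\to B$ with connected
fibers onto a smooth curve of genus $b\geq1$.

Let $G$ be a general fiber of $p$. It is a smooth surface on which $\varphi$ is
birational, so $F:=S\cap G$ is smooth and irreducible by Bertini's theorem. The rational
curves covering $S$ lie in fibers of $p$, so $F\simeq\PP^1$. By (C) we have
$q(G)\leq q(F)=0$, and hence $h^0(H_{|G})=1+h^0(H_{|F})=e+2$, where $e:=H^2\cdot G$.
By (A), the system $|H_{|G}|$ maps $G$ birationally onto a surface $\bar G$ of degree $e$
in $\PP^{e+1}$, which is covered by lines or is the Veronese surface.

Suppose that $Y$ is not covered by lines. Then neither is $\varphi(G)$, which contains a
general point of $Y$. As $\varphi(G)$ is a projection of $\bar G$ from a (possibly empty)
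center disjoint from $\bar G$, the latter is the Veronese surface. Proposition
\ref{fibration} now gives $d\leq2g+6-8b$, contradicting Lemma \ref{small}(b).
\end{proof}

\section{Final remarks} \label{final}

The sharpness of Theorem \ref{main} is shown by the pairs
$(\PP^2\times\PP^1,\cO(2)\boxtimes\cO(a))$ with $a\geq2$, for which $d=12a=2n-10$
\cite[Example~3.8]{KNS}. The proof above accounts for the coefficient $2$ in this
bound: it is the ratio of the drop $8$ in degree to the drop $4$ in embedding dimension
under a tangential projection.

Proposition \ref{fibration} is sharp for every $b$. Indeed, let $A$ be a very ample line
bundle of degree $a$ on $B$. Then $(\PP^2\times B,\cO(2)\boxtimes A)$ has $d=12a$ and
$g=6a+4b-3$, so that $d=2g+6-8b$. Corollary \ref{higher} is sharp for $k=4$, since
$(\PP^4,\cO(2))$ has $(d,n)=(16,14)$ and contains no curve of degree one.

\begin{thebibliography}{KNS}

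\bibitem[Be]{Be} A.~Beauville, {\it Complex algebraic surfaces}, 2nd ed., London Math.
Soc. Student Texts 34, Cambridge Univ. Press, 1996.

\bibitem[BS]{BS} M.~C.~Beltrametti, A.~J.~Sommese, {\it The adjunction theory of complex
projective varieties}, de Gruyter, 1995.

\bibitem[CaFl]{CaFl} F.~Campana, H.~Flenner, {\it Projective threefolds containing a
smooth rational surface with ample normal bundle}, J. Reine Angew. Math. {\bf 440}
(1993), 77--98.

\bibitem[CiFo]{CiFo} C.~Ciliberto, C.~Fontanari, {\it On varieties whose general surface
section has negative Kodaira dimension}, arXiv:2305.08730.

\bibitem[CR]{CR} C.~Ciliberto, F.~Russo, {\it Varieties with minimal secant degree and
linear systems of maximal dimension on surfaces}, Adv. Math. {\bf 200} (2006), 1--50.

\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, {\it On varieties of minimal degree (a
centennial account)}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 3--13.

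\bibitem[FN]{FN} A.~Fr\"olicher, A.~Nijenhuis, {\it A theorem on stability of complex
structures}, Proc. Nat. Acad. Sci. U.S.A. {\bf 43} (1957), 239--241.

\bibitem[Fu]{Fu} T.~Fujita, {\it Classification theories of polarized varieties}, London
Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem[Gr]{Gr} M.~Green, {\it Koszul cohomology and the geometry of projective
varieties}, J. Differential Geom. {\bf 19} (1984), 125--171.

\bibitem[Ho]{Ho} T.~Horowitz, {\it Varieties of low $\Delta$-genus}, Duke Math. J.
{\bf 50} (1983), 667--683.

\bibitem[KNS]{KNS} A.~L.~Knutsen, C.~Novelli, A.~Sarti, {\it On varieties that are
uniruled by lines}, Compos. Math. {\bf 142} (2006), 889--906. Numbered references are to
the March 2005 version, arXiv:math/0503161.

\bibitem[La]{La} R.~Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Me]{Me} M.~Mella, {\it $\sharp$-minimal models of uniruled $3$-folds}, Math. Z.
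{\bf 242} (2002), 687--707.

\bibitem[PR]{PR} L.~Pirio, F.~Russo, {\it Varieties $n$-covered by curves of degree
$\delta$}, Comment. Math. Helv. {\bf 88} (2013), 715--757.

\bibitem[Re]{Re} M.~Reid, {\it Surfaces of small degree}, Math. Ann. {\bf 275} (1986),
71--80.

\bibitem[Tr]{Tr} J.-M.~Tr\'epreau, {\it Une nouvelle caract\'erisation des vari\'et\'es
de Veronese}, arXiv:1012.1008.

\end{thebibliography}

\end{document}
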